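\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Statement}{Statement}
\newtheorem{Proposition}[Statement]{Proposition}
\newtheorem{Theorem}[Statement]{Theorem}
\newtheorem{Claim}[Statement]{Claim}
\newtheorem{Lemma}[Statement]{Lemma}

\title{Rainbow spanning trees in five-wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch, Kaiser and Kriesell proved that for every $k\geq 2$, it is NP-hard to decide whether a union of $k$ edge-disjoint spanning trees, with its edges partitioned into classes of size $k$, can be factorized into $k$ rainbow spanning trees. Their proof consists of three reductions and treats $k=2$ and $k\geq 3$ separately.

We give one short reduction that works for all $k\geq 2$. Its only gadget is a wheel on a 5-cycle. We also derive from it their hardness result on spanning trees with bounded indegrees.
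\end{abstract}

\section{Introduction}

The subject of this article is the complexity of splitting a graph into rainbow spanning trees. Formal definitions are collected in Section \ref{prelim}.

B\'erczi and Schwarcz \cite{bs} showed that factorizing the ground set of two matroids into common bases is intractable, and asked what happens for a graphic matroid and a partition matroid. This leads to the problem RST$k$F. Its input is a \emph{$k$-multiple tree}, that is, a union of $k$ edge-disjoint spanning trees, together with a partition of the edges into classes of size $k$. The question is whether the graph can be factorized into $k$ spanning trees that are \emph{rainbow}, that is, use at most one edge of each class. H\"orsch, Kaiser and Kriesell \cite{hkk} settled its complexity.

\begin{Theorem}[\cite{hkk}]\label{rst}
For every fixed $k\geq 2$, the problem RST$k$F is NP-hard.
\end{Theorem}

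The proof in \cite{hkk} has three parts. For $k=2$, a satisfiability problem is reduced to a relaxation of RST2F that allows classes of size one, using one kind of gadget for variables and another for clauses. A second reduction removes the small classes by doubling the instance. For $k\geq 3$, a third reduction starts from graph coloring. It rests on a case analysis of $K_4$ with the edges at one vertex multiplied, a graph that Chow \cite{chow} attributes to McDiarmid. Independently, B\'erczi, Cs\'aji and Kir\'aly \cite{bck} proved the case $k=2$, also with separate gadgets for variables and clauses.

Our contribution is a proof of Theorem \ref{rst} by a single reduction with a single gadget. Every clause becomes a wheel on a 5-cycle. There are no variable gadgets and no relaxed problem, and the argument is the same for all $k$.

We keep two devices from the third reduction in \cite{hkk}: each partition class consists of $k-1$ parallel edges and one further edge, and these classes link the occurrences of a variable cyclically. The new ingredient is a labeling of the 5-cycle under which one wheel both tests a clause and passes on the values of its three variables. The case analysis is replaced by rooting all trees at the hub, which shows that a factorization runs around the rim in one of two directions. For $k=2$ these two directions are known, see B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{bms}.

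The second hardness result of \cite{hkk} answers a question of Frank. It concerns the problem BST$k$F of factorizing a digraph into $k$ spanning trees that obey upper bounds $g$ on the indegrees. It follows quickly from our construction.

\begin{Theorem}[\cite{hkk}]\label{bst}
For every fixed $k\geq 2$, the problem BST$k$F is NP-hard, even if the digraph $D$ is an orientation of a $k$-multiple tree and $d_D^-(v)=k\,g(v)$ for all $v\in V(D)$.
\end{Theorem}

Section \ref{prelim} contains the definitions and a lemma on wheels. Theorems \ref{rst} and \ref{bst} are proved in Section \ref{complex}, and Section \ref{conc} explains the choice of the 5-cycle.

\section{Definitions and preliminaries}\label{prelim}

\subsection{Notation}

Throughout, $k\geq 2$ is fixed and $[k]=\{1,\ldots,k\}$. Parallel edges and arcs are allowed, and $d_D^-(v)$ is the indegree of $v$ in a digraph $D$. We record a factorization of a graph $G$ into $k$ spanning trees as a \emph{tree coloring}: a map $c:E(G)\to[k]$ such that the edges of each color form a spanning tree. A tree coloring of a digraph is one of its underlying graph.

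\subsection{Algorithmic problems}

The problems in Theorems \ref{rst} and \ref{bst} now read as follows.
\medskip

\noindent\textbf{Rainbow Spanning Tree $k$-Factorization (RST$k$F):}\\
\textbf{Input:} A $k$-multiple tree $G$ and a partition $\mathcal P$ of $E(G)$ into classes of size $k$.\\
\textbf{Question:} Does $G$ have a tree coloring in which every class of $\mathcal P$ receives all $k$ colors?
\medskip

\noindent\textbf{Bounded Spanning Tree $k$-Factorization (BST$k$F):}\\
\textbf{Input:} A digraph $D$ and a bound $g(v)\in\mathbb Z_{\geq 0}$ for each vertex $v$.\\
\textbf{Question:} Does $D$ have a tree coloring in which every vertex $v$ is entered by at most $g(v)$ arcs of each color?
\medskip

We reduce from the following form of hypergraph coloring.
\medskip

\noindent\textbf{$k$-Valued Not-All-Equal ($k$NAE):}\\
\textbf{Input:} A set $X$ of variables and a set $\mathcal C\subseteq X^3$ of clauses; a clause may repeat a variable.\\
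\textbf{Question:} Is there a map $\phi:X\to[k]$ that is constant on no clause?

\begin{Proposition}\label{nae}
$k$NAE is NP-hard for every $k\geq 2$.
\end{Proposition}

Indeed, 2NAE is monotone not-all-equal 3-satisfiability, which is NP-hard \cite{schaefer}. For $k\geq 3$, deciding whether a graph has a proper vertex coloring with $k$ colors is NP-hard \cite{gj}, and this is the case of $k$NAE with a clause $(u,u,v)$ for each edge $uv$. We use no other external result.

\subsection{Wheels}

Let $F$ be a vertex-disjoint union of cycles, which we call \emph{rims}. The graph $W(F)$ arises from $F$ by adding a \emph{hub} $r$ and joining it to each $v\in V(F)$ by a \emph{bundle} of $k-1$ parallel edges. In a tree coloring, parallel edges have distinct colors, so every bundle misses exactly one color.

\begin{Lemma}\label{wheel}
Let $c:E(W(F))\to[k]$ be such that for each $v\in V(F)$, the bundle at $v$ misses exactly one color $m(v)$. Then $c$ is a tree coloring if and only if
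\begin{enumerate}[(a)]
\item every rim can be oriented as a directed cycle so that each of its edges has color $m(v)$, where $v$ is the tail of that edge, and
\item $m$ is constant on no rim.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $c$ is a tree coloring, and orient all $k$ trees toward $r$. Then no edge leaves $r$, and exactly one edge of each color leaves each $v\in V(F)$. The bundle at $v$ supplies $k-1$ of these edges. Hence exactly one rim edge leaves $v$, and its color is $m(v)$. This gives $(a)$. A rim violating $(b)$ would now be a monochromatic cycle.

Conversely, orient the rims as in $(a)$ and the bundles toward $r$. Exactly one edge of each color $j$ leaves each $v\in V(F)$, so there are $|V(F)|$ edges of color $j$. Following them from any vertex, we move along its rim until we meet a vertex $v$ with $m(v)\neq j$, which exists by $(b)$, and then we step to $r$. So these edges form a spanning tree.
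\end{proof}

In particular, $W(F)$ is a $k$-multiple tree: as $k\geq 2$, we can choose $m$ satisfying $(b)$ and then color the edges according to $(a)$.

\section{Complexity}\label{complex}

\subsection{The proof of Theorem \ref{rst}}\label{main}

Let $(X,\mathcal C)$ be an instance of $k$NAE. We may assume that every variable occurs in a clause. For each clause $C$, take a 5-cycle $v_1v_2v_3v_4v_5$ and number its edges in the \emph{opposite} direction, as in Figure \ref{fig}:
\[
e_1=v_5v_1,\quad e_2=v_4v_5,\quad e_3=v_3v_4,\quad e_4=v_2v_3,\quad e_5=v_1v_2.
\]
Let $F$ be the disjoint union of these cycles and let $G=W(F)$. For a \emph{position} $p=(C,i)\in\mathcal C\times[5]$, we write $v_p$ and $e_p$ for the vertex $v_i$ and the edge $e_i$ on the rim of $C$, and $S_p$ for the bundle at $v_p$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot] (r) at (0,0) {};
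\node at (-90:0.45) {$r$};
\foreach \i/\a in {1/162,2/90,3/18,4/306,5/234}{
  \node[dot] (v\i) at (\a:1.6) {};
  \node at (\a:1.95) {$v_{\i}$};
  \draw (r) to[bend left=10] (v\i);
  \draw (r) to[bend right=10] (v\i);
}
\draw[thick] (v1)--(v2)--(v3)--(v4)--(v5)--(v1);
\foreach \i/\a in {1/198,2/270,3/342,4/54,5/126}{
  \node at (\a:1.55) {$e_{\i}$};
}
\end{tikzpicture}
\caption{The wheel of a clause for $k=3$.}\label{fig}
\end{figure}

If $C=(x_1,x_2,x_3)$ and $i\leq 3$, we call $(C,i)$ an \emph{occurrence} of $x_i$. Choose a permutation $\pi$ of the positions that has the occurrences of each variable as one of its cycles and that fixes all positions $(C,4)$ and $(C,5)$. Let $\mathcal P$ consist of the sets
\[
S_p\cup\{e_{\pi(p)}\}\qquad (p\in\mathcal C\times[5]).
\]
These sets have size $k$ and partition $E(G)$, and $G$ is a $k$-multiple tree. So $(G,\mathcal P)$ is an instance of RST$k$F, and it can be built in polynomial time.

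For a tree coloring of $G$, let $m_p$ be the color missing from $S_p$ and let $c_p$ be the color of $e_p$. The trees are rainbow if and only if
\begin{equation}\label{link}
c_{\pi(p)}=m_p\quad\text{for all positions } p.
\end{equation}
When we consider a single clause, we drop it from the indices. The two directions around its rim turn condition $(a)$ of Lemma \ref{wheel} into
\begin{equation}\label{rim}
(c_1,\ldots,c_5)=(m_5,m_4,m_3,m_2,m_1)\quad\text{or}\quad (c_1,\ldots,c_5)=(m_1,m_5,m_4,m_3,m_2).
\end{equation}

First let $\phi$ be a solution of $(X,\mathcal C)$. For each clause $(x_1,x_2,x_3)$, color its wheel so that
\[
(c_1,\ldots,c_5)=(m_1,\ldots,m_5)=\bigl(\phi(x_1),\phi(x_2),\phi(x_3),\phi(x_2),\phi(x_1)\bigr).
\]
This sequence is a nonconstant palindrome. Hence the first alternative in \eqref{rim} holds, and we have a tree coloring by Lemma \ref{wheel}. Since $m_p=c_p$ is constant on each cycle of $\pi$, it satisfies \eqref{link}.

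Now suppose that $G$ has a tree coloring satisfying \eqref{link}, and consider a clause. As $\pi$ fixes its last two positions, we have $c_4=m_4$ and $c_5=m_5$. Substituting this into the two alternatives of \eqref{rim} gives $(m_4,m_5)=(m_2,m_1)$ and $(m_4,m_5)=(m_3,m_2)$, respectively, and so
\begin{equation}\label{pal}
(c_1,\ldots,c_5)=(m_1,\ldots,m_5)=
\begin{cases}
(m_1,m_2,m_3,m_2,m_1)&\text{in the first alternative,}\\
(m_1,m_2,m_3,m_3,m_2)&\text{in the second.}
\end{cases}
\end{equation}
Thus $c_p=m_p$ for all positions $p$, and \eqref{link} becomes $m_{\pi(p)}=m_p$. Therefore $m$ has the same value $\phi(x)$ on all occurrences of a variable $x$. If $\phi$ were constant on a clause, then by \eqref{pal}, $m$ would be constant on its rim, contrary to Lemma \ref{wheel}$(b)$. So $\phi$ is a solution of $(X,\mathcal C)$, and Theorem \ref{rst} follows from Proposition \ref{nae}.\qed

\subsection{Application to $g$-bounded spanning trees}

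As in \cite{hkk}, we subdivide edges and attach sources of degree $k$. Since our classes consist of a bundle and one edge, a single source per class is enough.

\begin{proof}[Proof of Theorem \ref{bst}]
Take $G$ and $\pi$ from Section \ref{main}. We build a digraph $D$ by doing the following for every position $p$.
\begin{itemize}
\item Orient $S_p$ from $r$ to $v_p$.
\item Replace the edge $e_p=uu'$ by a new vertex $w_p$, one arc $uw_p$ that keeps the name $e_p$, and a set $A_p$ of $k$ parallel arcs $u'w_p$.
\item Add a vertex $z_p$, one arc $b_p=z_pv_p$, and a set $B_p$ of $k-1$ parallel arcs $z_pw_{\pi(p)}$.
\end{itemize}
Put $g(r)=g(z_p)=0$, $g(v_p)=1$ and $g(w_p)=2$. Then $d_D^-(v)=k\,g(v)$ for every vertex $v$. We regard $E(G)$ as a set of arcs of $D$.

\begin{Claim}\label{ext}
A coloring of the arcs of $D$ with $k$ colors is a tree coloring if and only if each of the sets $A_p$ and $B_p\cup\{b_p\}$ receives all $k$ colors and the restriction to $E(G)$ is a tree coloring of $G$.
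\end{Claim}

\begin{proof}
The first condition is necessary, because $A_p$ consists of $k$ parallel arcs and $B_p\cup\{b_p\}$ consists of the $k$ arcs at $z_p$. Assume that it holds and consider the spanning subgraph of color $j$. Every $z_p$ is a leaf of it. Deleting these leaves and contracting the arc of color $j$ in each $A_p$ yields the spanning subgraph of color $j$ in $G$. Neither operation affects whether the graph is a tree.
\end{proof}

By Claim \ref{ext}, every tree coloring of $G$ extends to one of $D$, and the colors of the arcs $b_p$ can be chosen freely. In particular, $D$ is an orientation of a $k$-multiple tree.

Consider a tree coloring $c$ of $D$. The arcs entering $v_p$ are those of $S_p\cup\{b_p\}$, so the bound at $v_p$ holds if and only if $c(b_p)=m_p$. The arcs entering $w_{\pi(p)}$ are $e_{\pi(p)}$ and those of $A_{\pi(p)}\cup B_p$. The latter set contains the color $c(b_p)$ once and every other color twice, so the bound at $w_{\pi(p)}$ holds if and only if $c_{\pi(p)}=c(b_p)$. Hence $(D,g)$ is a positive instance of BST$k$F if and only if $G$ has a tree coloring satisfying \eqref{link}. By Section \ref{main}, this happens if and only if $(X,\mathcal C)$ has a solution.
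\end{proof}

\section{Conclusion}\label{conc}

The reason behind \eqref{pal} is that the edges of a rim are numbered against its vertices. Either direction then gives $c_i=m_{\rho(i)}$ for a reflection $\rho$ of the rim, and each pair exchanged by $\rho$ contains exactly one of the positions $4$ and $5$. Equality of $c$ and $m$ at these two positions therefore spreads to all five.

In the same way, a rim of length $2n-1$ whose last $n-1$ positions are fixed by $\pi$ expresses that $n$ values are not all equal. For $n=2$, this is the gadget used in \cite{hkk} for $k\geq 3$. It only expresses that two values differ, which gives no hardness when $k=2$. The 5-cycle is the first member of this family that works for all $k$ at once.

\begin{thebibliography}{9}
\bibitem{bck} K. B\'erczi, G. Cs\'aji, T. Kir\'aly, On the complexity of packing rainbow spanning trees, Discrete Mathematics, 346(4), 113297, 2023.
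\bibitem{bms} K. B\'erczi, B. M\'atrav\"olgyi, T. Schwarcz, Weighted exchange distance of basis pairs, arXiv:2211.12750, 2022.
\bibitem{bs} K. B\'erczi, T. Schwarcz, Complexity of packing common bases in matroids, Mathematical Programming, 188, 1--18, 2021.
\bibitem{chow} T. Y. Chow, Reduction of Rota's basis conjecture to a problem on three bases, SIAM Journal on Discrete Mathematics, 23(1), 369--371, 2009.
\bibitem{gj} M. R. Garey, D. S. Johnson, Computers and Intractability: A Guide to the Theory of NP-Completeness, W. H. Freeman, 1979.
\bibitem{hkk} F. H\"orsch, T. Kaiser, M. Kriesell, Rainbow bases in matroids, SIAM Journal on Discrete Mathematics, 2024; arXiv:2206.10322.
\bibitem{schaefer} T. J. Schaefer, The complexity of satisfiability problems, Proceedings of the Tenth Annual ACM Symposium on Theory of Computing, 216--226, 1978.
\end{thebibliography}

\end{document}
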